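\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newtheorem*{ReMain}{Theorem \ref{thm:Main}}
\newtheorem*{ReDichotomy}{Corollary \ref{cor:Dichotomy}}
\newtheorem*{ReHowson}{Theorem \ref{thm:HowsonBranch}}
\newtheorem*{ReStrict}{Theorem \ref{thm:Strict}}
\newtheorem*{ReFree}{Theorem \ref{thm:Free}}

\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
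\newtheorem{notation}[thm]{Notation}

\title{Intersection-saturation and the Howson property in direct powers and branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group is intersection-saturated whenever it contains, for each $n$, the $n$-th direct power of a group some power of which fails the Howson property. This extends a criterion of Francoeur, and we show by an example that the extension is strict. It follows that a branch group is intersection-saturated if and only if it is not Howson. We also construct a finitely generated Howson branch group in which the centraliser of every element is finitely generated, which answers two questions of Francoeur in the negative. Finally, we show that the direct product of two non-abelian free groups is intersection-saturated.
\end{abstract}

\maketitle

\section{Introduction}

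A group is called \emph{Howson} if any two of its finitely generated subgroups have finitely generated intersection, after Howson's theorem \cite{Howson} that free groups behave in this way. To measure how far a group is from being Howson, Delgado, Roy and Ventura \cite{DRV} proposed to record which of the intersections of a finite family of subgroups are finitely generated.

\begin{defn}[\cite{DRV}]
An \emph{$n$-configuration} is a function $c$ assigning $0$ or $1$ to each non-empty subset of $\{1,\dots,n\}$. Subgroups $H_1,\dots,H_n$ of a group $G$ \emph{realise} $c$ if the sets $I$ for which $\bigcap_{i\in I}H_i$ is finitely generated are exactly those with $c(I)=0$. The group $G$ is \emph{intersection-saturated} if all $n$-configurations, for all $n\geq 1$, are realised by subgroups of $G$.
\end{defn}

An intersection-saturated group is clearly not Howson. It is shown in \cite{DRV} that each configuration can be realised in $F_2\times\Z^m$ for some $m$, where $F_2$ is free of rank two, but that no single $m$ serves for all of them. The configurations occurring in free groups are also determined there, and those occurring in subgroups of $\Q$ are determined in \cite{DMV}.

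The work closest to ours is that of Francoeur \cite{Francoeur}. His main theorem says that $G$ is intersection-saturated if, for every $n$, it contains the direct power $K_n^n$ of a finitely generated group $K_n$ having an automorphism whose fixed subgroup is not finitely generated. Our first result removes the automorphisms from this statement.

\begin{thmx}\label{thm:Main}
A group $G$ is intersection-saturated provided that, for each $n\geq 1$, there is a group $K_n$ with the following two properties:
\begin{enumerate}[label=\rm{(\Roman*)}]
\item some finite direct power of $K_n$ is not Howson,
\item $K_n^n$ embeds in $G$.
\end{enumerate}
\end{thmx}

The fixed subgroup of an automorphism of $K_n$ is isomorphic to the intersection of its graph with the diagonal of $K_n^2$, so Theorem \ref{thm:Main} contains Francoeur's theorem. When $K_n=K$ does not depend on $n$, condition (I) is the weakest possible: if it fails, then the restricted direct product of infinitely many copies of $K$ satisfies (II) and is Howson. Note that the power in (I) may be much larger than $n$, and is not assumed to embed in $G$. What makes this possible is that all finite powers of a group are Howson as soon as its square is (Proposition \ref{prop:Square}).

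Francoeur deduced from his criterion that a finitely generated branch group is intersection-saturated if the centraliser of one of its elements is not finitely generated. Theorem \ref{thm:Main} gives a necessary and sufficient condition, valid for all branch groups.

\begin{corx}\label{cor:Dichotomy}
A branch group is intersection-saturated if and only if it is not Howson.
\end{corx}

In \cite[Section 3]{Francoeur}, it is asked whether every finitely generated branch group has an element with non-finitely generated centraliser, and whether every finitely generated branch group is intersection-saturated. Both answers are negative.

\begin{thmx}\label{thm:HowsonBranch}
There is a finitely generated torsion branch group which is Howson and in which the centraliser of every finite subset is finitely generated.
\end{thmx}

The same construction yields a group that is covered by Theorem \ref{thm:Main} but not by the criterion of \cite{Francoeur}, however the groups $K_n$ are chosen.

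\begin{thmx}\label{thm:Strict}
There is a finitely generated group $W$ satisfying the hypotheses of Theorem \ref{thm:Main} such that every endomorphism of every finitely generated subgroup of $W$ has a finitely generated fixed subgroup.
\end{thmx}

Lastly, if $K_2$ has a non-abelian free subgroup, then condition (II) is needed for $n=2$ only.

\begin{thmx}\label{thm:Free}
The group $F_2\times F_2$ is intersection-saturated.
\end{thmx}

We prove Theorem \ref{thm:Main} in Section \ref{sec:Main}, and Corollary \ref{cor:Dichotomy} and Theorem \ref{thm:Free} in Section \ref{sec:Examples}. Sections \ref{sec:Recursions} and \ref{sec:Groups} contain the construction behind Theorems \ref{thm:HowsonBranch} and \ref{thm:Strict}.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Main}

\begin{notation}
We set $[n]=\{1,\dots,n\}$. Given subgroups $H_1,\dots,H_n$ and a non-empty $I\subseteq[n]$, we put $H_I=\bigcap_{i\in I}H_i$. The projection of a direct product to its $y$-th factor is denoted by $\pi_y$, and $g_y=\pi_y(g)$.
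\end{notation}

We begin by showing that the Howson property passes from the square of a group to its higher powers. This takes two lemmas.

\begin{lemma}\label{lem:Nilpotent}
Suppose that $K^2$ is Howson. If $D\leq K$ is finitely generated and $L\trianglelefteq D$ has nilpotent quotient, then $L$ is finitely generated.
\end{lemma}
\begin{proof}
The group $D/L$ is polycyclic, so by induction along a subnormal series we may assume that it is cyclic, and clearly also that it is infinite. Let $\chi\colon D\to\Z$ be an epimorphism with kernel $L$ and choose $t\in D$ with $\chi(t)=1$. Since $t$ has infinite order, $L\times 1$ is the intersection of the finitely generated subgroups $D\times 1$ and $\{(g,t^{\chi(g)})\mid g\in D\}$ of $K^2$.
\end{proof}

The use of iterated commutators in the next proof is borrowed from the theory of subdirect products; see for instance \cite{BHMS}.

\begin{lemma}\label{lem:Kernels}
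Suppose that $K^2$ is Howson. If $H\leq K^m$ is finitely generated and $\emptyset\neq J\subseteq[m]$, then the projection $H\to K^J$ has finitely generated kernel.
\end{lemma}
\begin{proof}
Finite generation is preserved by quotients and extensions, so we may forget the coordinates one at a time. It is therefore enough to treat $J=[m-1]$ with $m\geq 2$. For $i<m$, let $N_i=H\cap\ker\pi_i$ and $M_i=\pi_m(N_i)$. Then
\[1\times M_i=(\pi_i,\pi_m)(H)\cap(1\times\pi_m(H))\]
is finitely generated. Since $K$ is Howson, so is $D=M_1\cap\dots\cap M_{m-1}$.

The kernel under consideration is isomorphic to $L=\pi_m(N_1\cap\dots\cap N_{m-1})$, a normal subgroup of $D$. The $N_i$ are normal in $H$, so their intersection contains $[N_1,\dots,N_{m-1}]$. Hence $L$ contains $[M_1,\dots,M_{m-1}]$, and with it the $(m-1)$-th term of the lower central series of $D$. Lemma \ref{lem:Nilpotent} now applies.
\end{proof}

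\begin{prop}\label{prop:Square}
If $K^2$ is Howson, then $K^m$ is Howson for all $m\geq 1$.
\end{prop}
\begin{proof}
Let $H\leq K^{2m}$ be finitely generated and let $i\neq j$. The image of the subgroup $\{h\in H\mid h_i=h_j\}$ under $(\pi_i,\pi_j)$ is
\[(\pi_i,\pi_j)(H)\cap\{(g,g)\mid g\in\pi_i(H)\},\]
which is finitely generated, and the kernel is finitely generated by Lemma \ref{lem:Kernels}. Thus $\{h\in H\mid h_i=h_j\}$ is finitely generated. Given finitely generated $A,B\leq K^m$, start from $A\times B\leq K^{2m}$ and impose the conditions $h_i=h_{m+i}$, $i\in[m]$, one after the other. The resulting group is finitely generated and isomorphic to $A\cap B$.
\end{proof}

The next lemma is a variant of a construction in \cite[Section 2]{Francoeur}. There, a chain of equalities between coordinates is closed into a cycle by an automorphism; here we leave it open and constrain its two ends.

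\begin{lemma}\label{lem:Chain}
If $K$ is not Howson, then for each $n\geq 1$ there are $H_1,\dots,H_n\leq K^n$ such that, for non-empty $I\subseteq[n]$, the group $H_I$ is finitely generated if and only if $I\neq[n]$.
\end{lemma}
\begin{proof}
Choose finitely generated $A,B\leq K$ with $A\cap B$ not finitely generated, and let $C=\langle A,B\rangle$. For $n=1$, take $H_1=A\cap B$. For $n\geq 2$, define subgroups of $C^{n-1}$ by
\[H_1=\{g\mid g_1\in A\},\qquad H_i=\{g\mid g_{i-1}=g_i\}\quad(1<i<n),\qquad H_n=\{g\mid g_{n-1}\in B\}.\]
The equalities defining $H_I$ cut $[n-1]$ into intervals on which the coordinates are constant. The conditions $g_1\in A$ and $g_{n-1}\in B$ are both present and bear on the same interval only if $I=[n]$. In that case $H_I\cong A\cap B$. In all other cases $H_I$ is a finite direct product of copies of $A$, $B$ and $C$.
\end{proof}

It remains to assemble these configurations by direct products, as is done in \cite{DRV,Francoeur}.

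\begin{ReMain}
A group $G$ is intersection-saturated provided that, for each $n\geq 1$, there is a group $K_n$ with the following two properties:
\begin{enumerate}[label=\rm{(\Roman*)}]
\item some finite direct power of $K_n$ is not Howson,
\item $K_n^n$ embeds in $G$.
\end{enumerate}
\end{ReMain}
\begin{proof}
Let $c$ be an $n$-configuration, let $m=2n\cdot2^n$ and put $K=K_m^2$. By Proposition \ref{prop:Square}, $K$ is not Howson, and $G$ contains the product of $2^n$ copies of $K^n$. For each $I\in c^{-1}(1)$, let $H_{I,i}\leq K^n$, $i\in I$, be a family of $|I|$ subgroups as in Lemma \ref{lem:Chain}, and put $H_{I,i}=1$ for $i\notin I$. Then $\bigcap_{i\in J}H_{I,i}$ fails to be finitely generated exactly when $J=I$. Set $H_i=\prod_{I\in c^{-1}(1)}H_{I,i}\leq G$. The group $H_J=\prod_I\bigcap_{i\in J}H_{I,i}$ is finitely generated if and only if all of its factors are, that is, if and only if $c(J)=0$.
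\end{proof}

\section{Further intersection-saturated groups}\label{sec:Examples}

Consider an infinite, locally finite rooted tree in which every vertex has at least two children. A group acting faithfully on it is a \emph{branch group} if it is transitive on each level and if, for each level, the rigid stabilisers of the vertices of that level generate a subgroup of finite index. Here the \emph{rigid stabiliser} of a vertex consists of the elements moving only descendants of that vertex. See \cite{BGS} for background.

\begin{ReDichotomy}
A branch group is intersection-saturated if and only if it is not Howson.
\end{ReDichotomy}
\begin{proof}
Let $G$ be a branch group with finitely generated subgroups $A,B$ such that $A\cap B$ is not finitely generated. The rigid stabilisers of the vertices of level $n$ are conjugates of one subgroup $K_n$, and they generate a finite index subgroup $R\cong K_n^k$ with $k\geq n$. The groups $A\cap R$ and $B\cap R$ are finitely generated, while $A\cap B\cap R$ is not. Thus $K_n^k$ is not Howson, and Theorem \ref{thm:Main} applies. The converse holds in every group.
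\end{proof}

Theorem \ref{thm:Main} does not apply to $F_2\times F_2$, which contains $K^3$ only if $K$ is abelian. For this group we assemble configurations by free products instead.

\begin{ReFree}
The group $F_2\times F_2$ is intersection-saturated.
\end{ReFree}
\begin{proof}
Let $c$ be an $n$-configuration; the letter $I$ will range over $c^{-1}(1)$. Let $F$ be the free group on a letter $y$ and letters $x_{I,i}$ with $i\in I$. As $F$ embeds in $F_2$, it suffices to realise $c$ in $F\times F$.

Let $u_{I,i}\colon F\to\Z$ be the exponent sum of $x_{I,i}$. Choose a cyclic permutation $s_I$ of $I$ with a single orbit, and put $v_{I,i}=u_{I,i}-u_{I,s_I(i)}$. For non-empty $J\subseteq[n]$, let $F(J)$ be generated by $y$ and all $x_{I,i}$ with $I\supseteq J$. Define
\[H_j=\{(g,h)\in F(\{j\})^2\mid u_{I,j}(g)=v_{I,j}(h)\text{ for all }I\ni j\}.\]
We have $\bigcap_{j\in J}F(\{j\})=F(J)$, and $u_{I,i}$ vanishes on $F(J)$ unless $I\supseteq J$. Therefore
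\[H_J=\{(g,h)\in F(J)^2\mid u(g)=v(h)\},\]
where $u,v\colon F(J)\to\Z^d$ have as coordinates the maps $u_{I,j}$, respectively $v_{I,j}$, with $j\in J\subseteq I$. Clearly $u$ is onto.

Suppose that $c(J)=0$. Then $J$ is a proper subset of each $I$ containing it, so the $v_{I,j}$ with $j\in J$ are the differences along some, but not all, of the edges of a cycle. Such differences can be prescribed arbitrarily, so $v$ is onto as well. Thus $H_J$ projects onto both factors of $F(J)^2$. The kernel of the first projection is $1\times\ker v$. Since $\Z^d$ is finitely presented and the second projection is onto, this kernel is the normal closure in $H_J$ of a finite set $S$. Choose a finite subset $T\subseteq H_J$ whose projections generate each factor. Then $\langle S,T\rangle$ contains $1\times\ker v$ and maps onto the first factor, so it equals $H_J$.

Suppose that $c(J)=1$. The first projection of $H_J$ is the normal subgroup $u^{-1}(v(F(J)))$ of $F(J)$, and it contains $y$. Since $\sum_{j\in J}v_{J,j}=0$, it lies in the kernel of the non-zero homomorphism $\sum_{j\in J}u_{J,j}$. A non-trivial normal subgroup of infinite index in a free group is not finitely generated \cite[Chapter I]{LS}, so neither is $H_J$.
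\end{proof}

\section{Wreath recursions of a virtually free group}\label{sec:Recursions}

The groups of Theorems \ref{thm:HowsonBranch} and \ref{thm:Strict} will be quotients of a virtually free group $\Gamma$. We build an action of $\Gamma$ on a rooted tree level by level, and use the new levels to bring one more finitely generated subgroup into a simple form. Branch groups were obtained from iterated wreath products of perfect groups in \cite{Neumann,Segal}, and elements or subgroups are dealt with one at a time in the constructions of residually finite torsion groups in \cite{OO,EJ}. The simple form that we aim for is modelled on the block subgroups of \cite{FGLN}.

We use the following facts about a free group $F$ of finite rank \cite{LS}. Every finitely generated subgroup is a free factor of a subgroup of finite index (M.~Hall). If $A$ is a free factor of $F$ and $F'\leq F$, then $A\cap F'$ is a free factor of $F'$ (Kurosh). If $F$ is non-abelian, its proper subgroups of finite index have larger rank than $F$ (Schreier). We also use that, for a normal subgroup $N$ of finite index in any group $P$, restriction identifies $\Hom(P,\Q)$ with the $P$-invariant elements of $\Hom(N,\Q)$ \cite[Section III.10]{Brown}.

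The simple groups $M_{24}$ and $Co_3$ have no outer automorphisms, and each contains the simple group $M_{23}$ as a maximal subgroup \cite{Atlas}. From now on,
\[\Gamma=M_{24}*_{M_{23}}Co_3.\]
This group has a non-abelian free subgroup of finite index. Its finite subgroups fix vertices of its Bass--Serre tree, and its torsion-free subgroups are free \cite{Serre}. It was chosen for the following properties.

\begin{lemma}\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item\label{it:Torsion} $\Gamma$ is perfect, it is generated by finitely many involutions $\gamma_1,\dots,\gamma_d$, and its proper normal subgroups are torsion-free.
\item\label{it:Normal} If $M,M'\trianglelefteq\Gamma$ are non-trivial, then $M$ contains a copy of $F_2$ and $[M,M']\neq1$.
\item\label{it:Inner} Every surjective endomorphism of $\Gamma$ is an inner automorphism.
\item\label{it:Scalar} Every finite index subgroup of $\Gamma$ contains a free subgroup $F$, normal and of finite index in $\Gamma$, such that no element of $\Gamma\setminus F$ acts on $\Hom(F,\Q)$ as a scalar.
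\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=A*_CB$. The simple groups $A$ and $B$ are perfect and generated by involutions. A normal subgroup with torsion meets $A$ or $B$ non-trivially, so it contains one of them, hence $C$, hence both. This proves \ref{it:Torsion}.

Let $F_0$ be maximal among the proper normal subgroups of finite index. It is non-abelian free, and $\Gamma/F_0$ is non-abelian simple. In \ref{it:Normal}, the groups $M$ and $M'$ are infinite by \ref{it:Torsion}. So they meet $F_0$ in non-trivial normal subgroups, and these are non-abelian and have trivial centraliser in $F_0$.

For \ref{it:Inner}, a surjective endomorphism $\theta$ is an automorphism, because $\Gamma$ is finitely generated and residually finite. Taking stabilisers is a bijection from the vertices of the Bass--Serre tree to the maximal finite subgroups. As $C$ is self-normalising in $A$ and in $B$, distinct edges at a vertex have distinct stabilisers. So two vertices are adjacent exactly when their stabilisers intersect in a group of order $|C|$, and $\theta$ induces an automorphism of the tree. Since $\Gamma$ is transitive on edges and $|A|\neq|B|$, we may compose $\theta$ with an inner automorphism so that it preserves $A$ and $B$. It then acts on $A$ and $B$ as conjugation by elements $a\in A$ and $b\in B$. These normalise $C$, so they lie in $C$, and they are equal because $C$ has trivial centre.

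For \ref{it:Scalar}, the elements of $\Gamma/F_0$ acting as scalars on $\Hom(F_0,\Q)$ form a normal subgroup. If it were the whole group, which is perfect, the action would be trivial, giving $\Hom(F_0,\Q)\cong\Hom(\Gamma,\Q)=0$. So it is trivial. Now let $F\leq F_0$ be any normal subgroup of finite index in $\Gamma$, and let $g\in\Gamma$ act on $\Hom(F,\Q)$ as a scalar. It acts as the same scalar on the subspace $\Hom(F_0,\Q)$, so $g\in F_0$ and the scalar is $1$. The free groups $\langle F,g\rangle$ and $F$ then have the same rank, whence $g\in F$.
\end{proof}

For a prime $p$, write $\Gamma\wr\Z/p=\Gamma^{\Z/p}\rtimes\langle\zeta\rangle$, where $\zeta$ has order $p$ and shifts the coordinates by one. The next lemma maps a free group to this wreath product by placing $d$ copies of a lamplighter quotient side by side.

\begin{lemma}\label{lem:Lamplighter}
Let $F$ be a non-abelian free group of finite rank and $\chi\colon F\to\Z$ an epimorphism. Let $\HH$ be a finite set of subgroups of $F$, with $F\in\HH$, each of which has finite index in a free factor of $F$ and is not contained in $\ker\chi$. There exist $w\in[F,F]$ and, for all primes $p$, homomorphisms $\rho_p\colon F\to\Gamma\wr\Z/p$ with $\rho_p(f)\in\Gamma^{\Z/p}\zeta^{\chi(f)}$, such that:
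\begin{enumerate}
\item\label{it:Gap} for each fixed $f\in\ker\chi$ and all large $p$, some coordinate of $\rho_p(f)$ is trivial;
\item\label{it:Involution} for all large $p$, the element $\rho_p(w)$ has order two;
\item\label{it:Dichotomy} for all large $p$ and all $H\in\HH$, we have $\rho_p(H)\cap\Gamma^{\Z/p}=1$ if $H$ is cyclic, while $\rho_p([H,H])$ projects onto every factor of $\Gamma^{\Z/p}$ if $H$ is not cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $a,b_1,\dots,b_k$ of $F$ with $\chi(a)=1$ and $\chi(b_i)=0$. Let $R$ be the ring $(\Z/2)[z,z^{-1}]$. For $q\in R^k$, define $\lambda_q\colon F\to R\rtimes\langle z\rangle$ by $a\mapsto z$ and $b_i\mapsto q_i$, and write $\lambda_q(f)=(\partial_q f,z^{\chi(f)})$. For fixed $f$, the map $q\mapsto\partial_qf$ is $R$-linear.

Let $H\in\HH$ be non-cyclic, of finite index in the free factor $\bar H$. Some basis of $\bar H$ contains an element $f_H\in\ker\chi$. This element belongs to a basis of $F$, so some $b_i$ has odd exponent sum in it. Evaluating at $z=1$, we see that the linear form $q\mapsto\partial_qf_H$ is non-zero. Since $R$ is an infinite domain, we can choose $q$ at which none of these finitely many forms vanishes.

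For every $H\in\HH$, choose $h_H\in H$ with $e_H=\chi(h_H)\neq0$, taking a generator if $H$ is cyclic. Multiply $q$ by $\prod_{H}(1-z^{e_H})$, and write $\partial$ for the resulting $\partial_q$. We still have $\partial f_H\neq0$, and moreover
\[\partial h_H=u_H-z^{e_H}u_H\quad\text{for some }u_H\in R.\]
On $\ker\chi$, the map $\partial$ is a homomorphism. For non-cyclic $H$, the conjugates of $f_H$ by the powers of $h_H$ have distinct images, so $\partial(\bar H\cap\ker\chi)$ is infinite. The finite index subgroup $H\cap\ker\chi$ therefore contains some $w_H$ with $\partial w_H\neq0$. We also put $w=af_Fa^{-1}f_F^{-1}$, so that $\partial w=(z-1)\partial f_F\neq0$.

Given $p$ and $j\in[d]$, let $\iota_j\colon R\to\langle\gamma_j\rangle^{\Z/p}$ be the group homomorphism sending $z^t$ to the element with $\gamma_j$ in position $t+j\lfloor p/d\rfloor$ and $1$ elsewhere. Put $\iota(r)=\iota_1(r)\cdots\iota_d(r)$, and note that $\iota(zr)=\zeta\iota(r)\zeta^{-1}$. Let $R_m$ be the span of the $z^t$ with $|t|\leq m$. If $\lfloor p/d\rfloor>2m$, the maps $\iota_j$ are injective on $R_m$ and their images have disjoint supports. In that case $\iota$ is an injective homomorphism on $R_m$, and for $0\neq r\in R_m$ the element $\iota(r)$ has at most $d(2m+1)$ non-trivial coordinates, among which every $\gamma_j$ occurs.

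Define $\rho_p(a)=\zeta$ and $\rho_p(b_i)=\iota(q_i)$. Writing a fixed $f\in F$ as a product of elements $a^tb_i^{\pm1}a^{-t}$ followed by $a^{\chi(f)}$, we get
\[\rho_p(f)=\iota(\partial f)\,\zeta^{\chi(f)}\quad\text{for all large }p.\]
This gives \ref{it:Gap} and \ref{it:Involution}. For large $p$ it also gives $\rho_p(h_H)=\iota(u_H)\zeta^{e_H}\iota(u_H)^{-1}$, which proves \ref{it:Dichotomy} for cyclic $H$.

Let $H$ be non-cyclic and $p$ large. Then $\iota(u_H)$ commutes with $\rho_p(w_H)=\iota(\partial w_H)$, and $\zeta^{e_H}$ generates $\langle\zeta\rangle$. Hence $\iota(u_H)^{-1}\rho_p(H)\iota(u_H)$ contains all shifts of $\rho_p(w_H)$. As the $\gamma_j$ generate $\Gamma$, the group $\rho_p(H)\cap\Gamma^{\Z/p}$ projects onto every factor. So does its derived subgroup, since $\Gamma$ is perfect.
\end{proof}

\begin{notation}
Let $X$ be a finite set and $\sigma\colon\Gamma\to\Gamma^X\rtimes\Sym(X)$ a homomorphism. If $\sigma(g)=bs$ with $b\in\Gamma^X$ and $s\in\Sym(X)$, we write $gx=s(x)$ and call $g|_x=b_{s(x)}$ the \emph{section} of $g$ at $x$. To give $\sigma$ is to give an action of $\Gamma$ on $X$ together with sections satisfying $(gh)|_x=g|_{hx}\,h|_x$.
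\end{notation}

\begin{defn}
Such a homomorphism $\sigma$ is a \emph{recursion} if its image contains $\Gamma^X$ and the action on $X$ has torsion-free point stabilisers and exactly two orbits, labelled $X^+$ and $X^-$. We write $N_\sigma$ for the kernel of this action, so that $\sigma(N_\sigma)=\Gamma^X$. For a finite set $Y$ and $H\leq\Gamma^Y$, we put
\[\sigma_*H=\{(h_y|_x)_{(y,x)}\mid h\in H\cap N_\sigma^Y\}\leq\Gamma^{Y\times X}.\]
\end{defn}

If $H$ is finitely generated, then so is $\sigma_*H$. Both orbits have at least two points, since $\Gamma$ has torsion. The orbit $X^-$ will be needed only for Theorem \ref{thm:Strict}.

\begin{prop}\label{prop:Recursion}
Let $H\leq\Gamma^Y$ be finitely generated, with $Y$ finite. There is a recursion $\sigma$ such that, for all $(y,x)\in Y\times X$, the group $\pi_{(y,x)}(\sigma_*H)$ is trivial if $\pi_y(H)$ is virtually cyclic (possibly finite), and equal to $\Gamma$ otherwise.
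\end{prop}
\begin{proof}
By the theorems of Hall and Kurosh, we can choose $F$ as in Lemma \ref{lem:Gamma}\ref{it:Scalar} so that each $\pi_y(H)\cap F$ is a free factor of $F$. Let $T$ be a transversal of $F$ in $\Gamma$ and let $H_0=H\cap F^Y$. Let $\HH$ consist of $F$ and the non-trivial groups among
\[H(y,r)=r^{-1}\pi_y(H_0)r\qquad(y\in Y,\ r\in T).\]
Each member of $\HH$ has finite index in a non-trivial free factor of $F$, so its annihilator in $\Hom(F,\Q)$ is a proper subspace. The eigenspaces of the non-trivial elements of $\Gamma/F$ are proper as well. Choose an epimorphism $\chi^+\colon F\to\Z$ outside these finitely many subspaces, and then an epimorphism $\chi^-$ which also avoids the lines through the $\Gamma$-translates of $\chi^+$. The maps
\[\chi^\eps_r(f)=\chi^\eps(r^{-1}fr)\qquad(\eps=\pm,\ r\in T)\]
are then pairwise linearly independent.

Apply Lemma \ref{lem:Lamplighter} to $\chi^\eps$ and $\HH$, obtaining $w^\eps$ and $\rho^\eps_p$. Fix a prime $p$ so large that the $\chi^\eps_r$ are pairwise independent modulo $p$, that \ref{it:Involution} and \ref{it:Dichotomy} of that lemma hold for both signs, and that \ref{it:Gap} holds for both signs and all the elements $r'^{-1}rw^\pm r^{-1}r'$ with $r,r'\in T$. Put $\rho^\eps_r(f)=\rho^\eps_p(r^{-1}fr)$.

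We define $\sigma$ by induction from $F$ to $\Gamma$. Let $X^\eps=\{\eps\}\times T\times\Z/p$. For $g\in\Gamma$ and $r\in T$, write $gr=r'f$ with $r'\in T$ and $f\in F$, and set
\[g(\eps,r,t)=(\eps,r',t+\chi^\eps(f)),\qquad g|_{(\eps,r,t)}=b_{t+\chi^\eps(f)},\quad\text{where }\rho^\eps_p(f)=b\,\zeta^{\chi^\eps(f)}.\]
This defines a homomorphism $\sigma$ with orbits $X^\pm$ and with point stabilisers contained in $F$. Its restriction to $F$ is the product of the maps $\rho^\eps_r$. The kernel $N$ of the action satisfies $[F,F]\leq N\leq F$. For $x\in X$, let $\sigma_x\colon N\to\Gamma$ be the homomorphism $g\mapsto g|_x$. It is onto by Lemma \ref{lem:Lamplighter}\ref{it:Dichotomy} applied to $F$.

We claim that $\sigma_x(\ker\sigma_{x'})=\Gamma$ for distinct $x=(\eps,r,t)$ and $x'=(\eps',r',t')$. Let $f=rw^\eps r^{-1}\in[F,F]$. The support $S$ of $\rho^\eps_r(f)$ is a non-empty proper subset of $\Z/p$, and the coordinates in $S$ are involutions. We shall find $s\in S$, a position $s'$ outside the support of $\rho^{\eps'}_{r'}(f)$, and $u\in F$ such that
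\[s+\chi^\eps_r(u)=t,\qquad s'+\chi^{\eps'}_{r'}(u)=t'\qquad\text{in }\Z/p.\]
If $(\eps,r)\neq(\eps',r')$, such positions $s,s'$ exist by the choice of $p$, and $u$ exists by independence modulo $p$. If $(\eps,r)=(\eps',r')$, then $t\neq t'$, and $S$ is not invariant under translation by $t'-t$ because $p$ is prime. We then take $s\in S$ with $s'=s+t'-t\notin S$, and any $u$ with $\chi^\eps_r(u)\equiv t-s$. In both cases $ufu^{-1}$ lies in $\ker\sigma_{x'}$, and its image under $\sigma_x$ is an involution. The claim follows from Lemma \ref{lem:Gamma}\ref{it:Torsion}.

For fixed $x$, the iterated commutator of the groups $\ker\sigma_{x'}$, $x'\neq x$, lies in all of them. By the claim and the perfectness of $\Gamma$, it is mapped onto $\Gamma$ by $\sigma_x$. Hence $\sigma(N)=\Gamma^X$, and $\sigma$ is a recursion.

Finally, $[H_0,H_0]\leq H\cap N^Y\leq H_0$. So for $x=(\eps,r,t)$, the group $\pi_{(y,x)}(\sigma_*H)$ lies between the $t$-th projections of $\rho^\eps_p([H(y,r),H(y,r)])$ and of $\rho^\eps_p(H(y,r))\cap\Gamma^{\Z/p}$. Since $H(y,r)$ is cyclic exactly when $\pi_y(H)$ is virtually cyclic, Lemma \ref{lem:Lamplighter}\ref{it:Dichotomy} completes the proof.
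\end{proof}

A second recursion lets us control the relations between different coordinates.

\begin{defn}
A homomorphism $\Gamma^k\to\Gamma$ is \emph{elementary} if it is trivial or of the form $(s_1,\dots,s_k)\mapsto\delta s_i\delta^{-1}$ with $\delta\in\Gamma$. A subgroup of $\Gamma^Y$ is \emph{standard} if it is the image of a homomorphism $\Gamma^k\to\Gamma^Y$, for some $k\geq0$, all of whose coordinates are elementary.
\end{defn}

\begin{prop}\label{prop:Standard}
If $Y$ is finite and $H\leq\Gamma^Y$ is finitely generated, there are recursions $\sigma,\tau$ such that $\tau_*\sigma_*H$ is standard.
\end{prop}
\begin{proof}
Take $\sigma$ from Proposition \ref{prop:Recursion} and replace $H$ by $\sigma_*H$. We may thus assume that every projection of $H$ is trivial or onto, and that $H\neq1$. We regard the $\pi_y$ as maps on $H$. If $\pi_y,\pi_{y'}$ are onto and $\ker\pi_y\leq\ker\pi_{y'}$, then by Lemma \ref{lem:Gamma}\ref{it:Inner} they differ by an inner automorphism. Let $Y_0\subseteq Y$ index one surjective projection from each class modulo inner automorphisms.

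For distinct $y,y'\in Y_0$, the normal subgroup $\pi_y(\ker\pi_{y'})$ of $\Gamma$ is non-trivial. Taking iterated commutators and using Lemma \ref{lem:Gamma}\ref{it:Normal}, we see that the normal subgroups
\[M_y=\pi_y\Big(\bigcap_{y'\in Y_0\setminus\{y\}}\ker\pi_{y'}\Big)\qquad(y\in Y_0)\]
are non-trivial, and so is their intersection $M$. The projection of $H$ to $\Gamma^{Y_0}$ contains $M^{Y_0}$.

Let $\tau$ be a recursion, on a set $X$, given by Proposition \ref{prop:Recursion} for a copy of $F_2$ in $M$. Then $\tau(M\cap N_\tau)$ is normal in $\Gamma^X$ and projects onto each factor. It therefore contains the derived subgroup of each factor, and so equals $\Gamma^X$. An element of $H$ whose coordinates in $Y_0$ belong to $N_\tau$ has all of its coordinates in $N_\tau$. Consequently, $\tau_*H$ projects onto $\Gamma^{Y_0\times X}$.

The other coordinates of $\tau_*H$ are elementary functions of these. Indeed, if $\pi_{y'}=\delta\pi_y\delta^{-1}$ with $y\in Y_0$, then $h_{y'}|_{\delta x}=\delta|_x\,h_y|_x\,(\delta|_x)^{-1}$ for all $h\in H\cap N_\tau^Y$ and $x\in X$.
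\end{proof}

\section{Proofs of Theorems \ref{thm:HowsonBranch} and \ref{thm:Strict}}\label{sec:Groups}

Enumerate the finitely generated subgroups of $\Gamma^2$. Applying Proposition \ref{prop:Standard} repeatedly, we choose recursions $\sigma_1,\sigma_2,\dots$, two at a time, so that for the $k$-th subgroup $H$ the group
\[H^{(n)}=(\sigma_n)_*\cdots(\sigma_1)_*H\]
is standard when $n=2k$.

Let $X_n=X_n^+\sqcup X_n^-$ be the set underlying $\sigma_n$, and let $V_n=X_1\times\dots\times X_n$, seen as a set of words. The rules $g(vx)=(gv)(g|_v\,x)$ and $g|_{vx}=(g|_v)|_x$ define an action of $\Gamma$ on $V_n$, with sections. Let $N_n$ be the kernel of this action. By induction, the map $N_n\to\Gamma^{V_n}$, $g\mapsto(g|_v)_v$, is onto, and $H^{(n)}$ is the image of $H\cap N_n^2$ in $\Gamma^{V_n}\times\Gamma^{V_n}$.

Call the letters of $X_n^+$ \emph{positive} and those of $X_n^-$ \emph{negative}, and call a word positive if all of its letters are. For $n\geq 0$, the recursions $\sigma_{n+1},\sigma_{n+2},\dots$ make $\Gamma$ act on the set $\prod_{i>n}X_i$ of infinite words, preserving the sign of each letter.

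\begin{defn}
We let $G_n$ be the permutation group induced by this action on the positive infinite words, and $W_n$ the one induced on the infinite words with at most one negative letter. Restriction gives an epimorphism $\eta_n\colon W_n\to G_n$. We put $G=G_0$ and $W=W_0$.
\end{defn}

All of these groups are non-trivial quotients of $\Gamma$. For $v\in V_n$, put
\[(G_v,W_v)=\begin{cases}(G_n,W_n)&\text{if $v$ is positive,}\\(1,G_n)&\text{if $v$ has exactly one negative letter,}\\(1,1)&\text{otherwise.}\end{cases}\]
Let $L$ stand for either $G$ or $W$. Since $N_n$ maps onto $\Gamma^{V_n}$, its image in $L$ is a normal subgroup of finite index of the form
\begin{equation}\label{eq:Base}
B_n=\prod_{v\in V_n}L_v,
\end{equation}
where the factor $L_v$ moves only words beginning with $v$. The groups $G_m$ and $W_m$ have analogous subgroups. In particular, they have trivial centre: a non-trivial element moves some prefix $v$ of a word in the set on which it acts, and then it fails to normalise the non-trivial factor indexed by $v$.

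\begin{lemma}\label{lem:Sections}
For $S\leq\Gamma$ and $v\in V_n$, let $S|_v=\{s|_v\mid s\in S,\ sv=v\}$. If $S$ is finitely generated, there is an $n$ such that $S|_v$ is trivial or equal to $\Gamma$ for each $v\in V_n$.
\end{lemma}
\begin{proof}
Choose $m$ such that $(S\times1)^{(m)}$ is standard. For $v\in V_m$, the group $S|_v$ contains a projection of this standard subgroup with finite index, so it is finite or equal to $\Gamma$. Let $x\in X_{m+1}$. If $S|_v$ is finite, the stabiliser of $x$ in it is trivial, so $S|_{vx}=1$. If $S|_v=\Gamma$, then $S|_{vx}=\Gamma$. Thus $n=m+1$ has the required property.
\end{proof}

\begin{lemma}\label{lem:Centralisers}
In each of the groups $G_m$ and $W_m$, the centraliser of every finite subset is finitely generated.
\end{lemma}
\begin{proof}
Consider first a finite subset of $L\in\{G,W\}$. Let $S\leq\Gamma$ be generated by lifts of its elements, and take $n$ from Lemma \ref{lem:Sections}. An element $b\in B_n$ commutes with the image of $S$ exactly when $b_{sv}=s|_v\,b_v\,(s|_v)^{-1}$ in $L_v=L_{sv}$ for all $s\in S$ and $v\in V_n$. So, as in the proof of \cite[Theorem 3.2]{Francoeur}, the centraliser in $B_n$ is isomorphic to the product, over representatives $v$ of the $S$-orbits, of the centralisers in $L_v$ of the images of the $S|_v$. Each factor is either $L_v$ or its centre, which is trivial. The centraliser in $B_n$ is thus finitely generated, and it has finite index in the centraliser in $L$.

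The group $L_m$ is a direct factor of $B_m$. The centraliser of a finite subset in $L_m$ is therefore a direct factor of a finite index subgroup of its centraliser in $L$, and the general case follows.
\end{proof}

A homomorphism $\Gamma^k\to B_n$ will be called elementary if each of its coordinates is an elementary homomorphism followed by the quotient map $\Gamma\to L_v$.

\begin{lemma}\label{lem:Parametrisation}
If $\Lambda\leq L\times L$ is finitely generated, there are $n,k$ and elementary homomorphisms $\alpha,\beta\colon\Gamma^k\to B_n$ such that $\{(\alpha(s),\beta(s))\mid s\in\Gamma^k\}$ is a subgroup of finite index in $\Lambda$.
\end{lemma}
\begin{proof}
Let $H\leq\Gamma^2$ be finitely generated with image $\Lambda$, and choose $n$ such that $H^{(n)}$ is standard. The image of $H\cap N_n^2$ has finite index in $\Lambda$, and it coincides with the image of $H^{(n)}$ in $B_n\times B_n$.
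\end{proof}

We can now prove the two remaining theorems of the introduction.

\begin{ReHowson}
There is a finitely generated torsion branch group which is Howson and in which the centraliser of every finite subset is finitely generated.
\end{ReHowson}
\begin{proof}
The finitely generated group $G$ acts faithfully on the tree of finite positive words. The action is transitive on each level, by induction, since $\Gamma|_v=\Gamma$ for every $v$ and each $X_n^+$ is an orbit. By \eqref{eq:Base}, $G$ is a branch group. If $S\leq\Gamma$ is cyclic and $n$ is as in Lemma \ref{lem:Sections}, then all the $S|_v$ are trivial, so $S\cap N_n$ acts trivially. Hence $G$ is torsion. The assertion about centralisers is part of Lemma \ref{lem:Centralisers}.

Let $A,A'\leq G$ be finitely generated, and apply Lemma \ref{lem:Parametrisation} to $A\times A'$. The maps $\alpha$ and $\beta$ factor through $G_n^k$. The image under $\alpha$ of
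\[U=\{s\in G_n^k\mid\alpha(s)=\beta(s)\}\]
has finite index in $A\cap A'$, so it suffices to show that $U$ is finitely generated.

The group $U$ is defined by finitely many equations of the forms $s_i=1$ and $s_i=\delta s_j\delta^{-1}$, with $\delta\in G_n$ and possibly $i=j$. Form the graph on $[k]$ with an edge for each equation of the second kind. Using a spanning tree of a connected component, we express all the unknowns of that component as fixed conjugates of one of them. Each remaining equation says that this unknown is trivial, or that it commutes with a given element. So $U$ is isomorphic to a finite direct product of centralisers of finite subsets of $G_n$, and it is finitely generated by Lemma \ref{lem:Centralisers}.
\end{proof}

\begin{ReStrict}
There is a finitely generated group $W$ satisfying the hypotheses of Theorem \ref{thm:Main} such that every endomorphism of every finitely generated subgroup of $W$ has a finitely generated fixed subgroup.
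\end{ReStrict}
\begin{proof}
We take $L=W$, and first show that $\ker\eta_0$ is not finitely generated. Suppose that it is the image of a finitely generated $S\leq\Gamma$. Take $n$ from Lemma \ref{lem:Sections} and a positive $v\in V_n$. As $S$ fixes all positive words, $S|_v$ fixes $X_{n+1}^+$ pointwise, so $S|_v\neq\Gamma$ and hence $S|_v=1$. Thus $\ker\eta_0$ fixes every word beginning with $v$. But for $x\in X_{n+1}^-$, the non-trivial factor $W_{vx}$ of $B_{n+1}$ lies in $\ker\eta_0$ and moves such words, a contradiction.

The finite index subgroup $B_n\cap\ker\eta_0$ is a finite product of copies of $\ker\eta_n$ and of $G_n$, so $\ker\eta_n$ is not finitely generated either. In $K_n=W_n\times G_n$, the graph of $\eta_n$ meets $W_n\times1$ in $\ker\eta_n\times1$. Hence $K_n$ is not Howson. For $n\geq1$, the product $B_n$ has at least $2^n$ factors $W_n$ and at least $2^n$ factors $G_n$, so $K_n^n$ embeds in $W$. The hypotheses of Theorem \ref{thm:Main} are satisfied.

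Now let $\theta$ be an endomorphism of a finitely generated $A\leq W$, and apply Lemma \ref{lem:Parametrisation} to its graph. Then $\alpha(\Gamma^k)$ has finite index in $A$, and $\beta=\theta\alpha$. It is enough to prove that $\alpha(U_0)$ is finitely generated, where $U_0=\{s\in\Gamma^k\mid\alpha(s)=\beta(s)\}$, since $\alpha(U_0)$ has finite index in the fixed subgroup of $\theta$.

The kernels of the maps $\Gamma\to W_v$, $v\in V_n$, are totally ordered by inclusion. For $i\in[k]$, let $Q_i$ be the smallest of them among those $v$ for which the $v$-th coordinate of $\alpha$ involves $s_i$, with $Q_i=\Gamma$ if there is no such $v$. Then
\[Q_1\times\dots\times Q_k=\ker\alpha\leq\ker\beta.\]
Unknowns with $Q_i=\Gamma$ affect neither $\alpha$ nor $\beta$, and we discard them. For each $i$, choose a word $v(i)$ at which $Q_i$ is attained, and let $P\colon B_n\to\prod_iW_{v(i)}$ be the projection. Then $P$ is injective on $\alpha(\Gamma^k)$, so $A\cap\ker P$ is finite. Let
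\[U=\{s\in\Gamma^k\mid P\alpha(s)=P\beta(s)\}.\]
For $s\in U$, the element $\alpha(s)\beta(s)^{-1}$ lies in $A\cap\ker P$ and determines the coset $sU_0$. Thus $U_0$ has finite index in $U$, and it remains to show that $U/\ker\alpha$ is finitely generated.

As a subgroup of $\prod_i\Gamma/Q_i$, it is defined by exactly one equation for each $i$. This equation reads $s_i=1$ or $s_i=\delta_is_{j(i)}\delta_i^{-1}$ in $\Gamma/Q_i$, and in the second case $Q_{j(i)}\leq Q_i$ because $\ker\alpha\leq\ker\beta$. Iterating the partial map $j$ from any index leads either to an equation of the first kind or to a cycle. So a solution of the equations indexed by the cycles extends uniquely to a solution of the whole system. Along a cycle all the $Q_i$ coincide, and the equations express its unknowns as fixed conjugates of one of them, which must commute with a given element. Hence $U/\ker\alpha$ is isomorphic to a finite product of centralisers of elements in $W_n$ or $G_n$. It is finitely generated by Lemma \ref{lem:Centralisers}.
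\end{proof}

The construction gives no bound on the sizes of the sets $X_n$, so it leaves the following question open.

\begin{qu}
Is there a finitely generated Howson branch group on a rooted tree of bounded degree? Is there a self-similar one?
\end{qu}

\end{document}
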